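\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{que}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\val}{v}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A Modular Unit and the Monstrous Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the formulas of Duncan and Swisher for the exponents of the primes greater than $3$ in the order of the monster, using the modular unit $\Delta(\tau)/\Delta(p\tau)$ in place of Deligne's theorem on the $p$-adic rigidity of the $j$-function.
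\end{abstract}

\maketitle

%------------------------------------------------------------------%
\section{Introduction}\label{sec:int}
%------------------------------------------------------------------%

The monster had not yet been constructed when, in January of 1975, Tits presented its order,
\begin{gather}\label{eqn:ord}
\#\MM = 2^{46} \cdot 3^{20}\cdot 5^9 \cdot 7^6\cdot 11^2\cdot 13^3 \cdot 17 \cdot 19 \cdot 23 \cdot 29 \cdot 31\cdot 41\cdot 47\cdot 59\cdot 71,
\end{gather}
at the Coll\`ege de France. Ogg recognised the fifteen primes. He had shown \cite{Ogg} that they are exactly the primes $p$ for which $\G_0(p)^+$, the extension of $\G_0(p)$ by its Fricke involution, has genus zero, and also exactly those for which every supersingular $j$-invariant in characteristic $p$ lies in $\FF_p$. In 1979 the Hauptmoduls of these groups took their place in the moonshine conjectures of Conway and Norton \cite{CN}, which were proved by Borcherds \cite{Bor} in 1992.

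In February of 2026 Duncan and Swisher \cite{DS} showed that Hauptmoduls and supersingular curves also determine the exponents in (\ref{eqn:ord}), for $p>3$. The deepest ingredient in their proof, as in the earlier work of Duncan and Ono \cite{DO}, is Deligne's $p$-adic partial fraction expansion of $j(p\tau)$ (see \cite{Dwo,Koi}). They combine it with Dwork's results on the exact valuations of the first coefficients in that expansion, and with a table of supersingular invariants. They note that many of their steps could be done by brute force instead, but prefer general arguments. This suggests the following question.

\begin{que}
Is there one elementary argument that yields the required valuations for all the groups $\G_0(p)^+$ at once?
\end{que}

We show here that there is. To state the theorems we adopt the notation of \cite{DS}. Thus $J_N$ and $J_{N+}$ denote the normalised Hauptmoduls $q^{-1}+\OO(q)$ of $\G_0(N)$ and $\G_0(N)^+$, each being taken to be $0$ if its group has positive genus. These series have integer coefficients, and $\val_p(f)$ is the least $p$-adic valuation of a coefficient of $f$. The supersingular $j$-invariants in characteristic $p$ that lie in $\FF_p$ form the set $\gt{S}_p^1$, and the others form $\gt{S}_p^2$. Finally, $m_p$ is the least order of the automorphism group of a supersingular elliptic curve over $\overline{\FF}_p$.

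\begin{thm}[Duncan--Swisher]\label{thm:main}
Every prime $p>3$ satisfies
\begin{gather}\label{eqn:main}
\val_p(\#\MM) = \val_p(J_1-J_{p+}) + \val_p(J_1 - J_p) + \val_p(J_1 - J_{p^2}).
\end{gather}
\end{thm}

\begin{thm}[Duncan--Swisher]\label{thm:ss}
Every prime $p>3$ satisfies
\begin{gather}\label{eqn:ss}
\val_p(\#\MM) =
\begin{cases}
	\frac32 m_p&\text{ if $\#\gt{S}_p^1=1$ and $\#\gt{S}_p^2=0$,}\\
	\frac12 m_p&\text{ if $\#\gt{S}_p^1>1$ and $\#\gt{S}_p^2=0$,}\\
	0& \text{ if $\#\gt{S}_p^2>0$.}
\end{cases}
\end{gather}
\end{thm}

Our proof of Theorem \ref{thm:main} rests on one consequence of the trace to level one: a modular function for $\G_0(p)$ that is $p$-integral at both cusps is congruent modulo $p$ to a polynomial in $j$. Put $h=J_1-J_{p+}$ and $u=\Delta(\tau)/\Delta(p\tau)$, and let $h^*$ be the Fricke transform of $h$. If $\val_p(h)$ were too small, then a scalar multiple of $uh^p$ would reduce to a non-zero polynomial in $j$ that vanishes at infinity. If $\val_p(h)$ were too large, then $(h^*)^r/u$ would reduce to a polynomial in $j$ for an exponent $r$ too small to cancel the denominator. The only value left is $\val_p(h)=\lceil 12/p\rceil$.

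\begin{rmk}
We use no $p$-adic analysis and no table of supersingular invariants, and we do not construct $J_{p+}$ or compute any of its coefficients. The numerical work consists of factoring three integers (see (\ref{eqn:fac})). As in \cite{DS}, the order (\ref{eqn:ord}), Ogg's theorem and the classical Hauptmoduls for $\G_0(N)$ are taken as known, and the theorems are proved by evaluating their right-hand sides.
\end{rmk}

\begin{rmk}
The trace formula (\ref{eqn:tr}) is classical, and is applied to $J_{p+}$ in \cite[p.~318]{CN}, \cite{DO} and \cite{DS}. The idea of multiplying by an auxiliary form before taking the trace is Serre's \cite[\S~3]{Ser73}. It is used with quotients of $\Delta$ to study Hauptmoduls in \cite{CMT}, and bounds related to our Proposition \ref{pro:low} appear, for holomorphic forms, in \cite{AMR}. Our contribution is the pair of arguments in \S~\ref{sec:app}. From \cite{DS} we retain the comparison of $J_1-J_p$ with its first coefficient, the use of the binomial congruence at level $25$, and the outline of the proof of Theorem \ref{thm:ss}. The valuations in Propositions \ref{pro:Jp} and \ref{pro:J25} were also found by computer in \cite[App.~A]{DGVV}.
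\end{rmk}

The paper has three further sections. In Section \ref{sec:pre} we reduce $u$ modulo $p$ and recall the trace. In Section \ref{sec:app} we derive a lower bound and an upper bound for valuations. Section \ref{sec:proof} applies these bounds to Hauptmoduls and completes the proofs.

%------------------------------------------------------------------%
\section{Preparations}\label{sec:pre}
%------------------------------------------------------------------%

\subsection{Groups and functions}

Throughout, $p>3$ is prime, $q=e^{2\pi i\tau}$ for $\tau$ in the upper half-plane $\HH$, and
\begin{gather}\label{eqn:ep}
e_p:=\left\lceil\frac{12}{p}\right\rceil=
\begin{cases}
3&\text{ if $p=5$,}\\
2&\text{ if $p\in\{7,11\}$,}\\
1&\text{ if $p\geq 13$.}
\end{cases}
\end{gather}
Write $\ZZ_{(p)}$ for the ring of rationals with denominator prime to $p$. We call a function \emph{integral} if its $q$-expansion lies in $\ZZ_{(p)}((q))$, and use $\equiv$ for equality of reductions in the field $\FF_p((q))$.

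Let $\eta=q^{1/24}\prod_{n>0}(1-q^n)$ and $\Delta=\eta^{24}$, and let $E_k=1+\OO(q)$ be the Eisenstein series of weight $k$. Then $j=E_4^3/\Delta=1728+E_6^2/\Delta$, and
\begin{gather}\label{eqn:J1}
J_1=j-744=q^{-1}+196884q+\OO(q^2).
\end{gather}
An integral $\SL_2(\ZZ)$-invariant holomorphic function on $\HH$ lies in $\ZZ_{(p)}[j]$, as one sees by subtracting multiples of powers of $j$ until it vanishes at infinity. Also, for non-zero $P\in\FF_p[x]$ the series $P(j)$ begins with a non-zero multiple of $q^{-\deg P}$. In particular $P(j)$ is not $\OO(q)$, and the map $P\mapsto P(j)$ is injective on $\FF_p[x]$.

By a \emph{modular function} we mean a $\G_0(p)$-invariant holomorphic function on $\HH$. The Fricke involution acts on the ring of modular functions by
\begin{gather}
f^*(\tau):=f\left(-\tfrac1{p\tau}\right).
\end{gather}
Let $R_p$ be the ring of modular functions $f$ such that both $f$ and $f^*$ are integral. It contains $j$, because $j^*(\tau)=j(p\tau)$, and it contains $J_{p+}$, because $J_{p+}^*=J_{p+}$.

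The modular function $u(\tau):=\Delta(\tau)/\Delta(p\tau)$ has no zeros on $\HH$. From the product for $\Delta$ and the identity $\Delta(-1/\tau)=\tau^{12}\Delta(\tau)$ we get
\begin{gather}\label{eqn:u}
u\in q^{1-p}\left(1+q\ZZ[[q]]\right),\qquad u^*=p^{12}u^{-1}.
\end{gather}
So $u$ and $u^{-1}$ are both integral. To describe the reduction of $u$, note that $p-1$ leaves remainder $0$, $4$, $6$ or $10$ on division by $12$, and write
\begin{gather}\label{eqn:dec}
p-1=12\ell+4\delta+6\epsilon,\qquad \ell\geq 0,\quad \delta,\epsilon\in\{0,1\}.
\end{gather}

\begin{lem}\label{lem:u}
We have $u\equiv G(j)$ for a polynomial $G\in\FF_p[x]$ that has a root in $\overline{\FF}_p$ of multiplicity at least $12/e_p$.
\end{lem}
\begin{proof}
By the von Staudt--Clausen theorem $E_{p-1}$ is integral and $E_{p-1}\equiv 1$. By the valence formula $E_{p-1}=\Delta^\ell E_4^\delta E_6^\epsilon S(j)$ for a monic polynomial $S$ of degree $\ell$, and $S\in\ZZ_{(p)}[x]$ because $S(j)$ is integral. Since $\Delta(p\tau)\equiv\Delta(\tau)^p$, we obtain
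\begin{gather}
u\equiv \frac{E_{p-1}^{12}}{\Delta^{p-1}}=j^{4\delta}(j-1728)^{6\epsilon}S(j)^{12}.
\end{gather}
Now $\delta=1$ for $p=5$, and $\epsilon=1$ for $p\in\{7,11\}$, and $\ell\geq1$ for $p\geq 13$. So there is a root of multiplicity at least $4$, $6$ or $12$, respectively.
\end{proof}

Lastly we recall two classical facts (see \cite[\S~1.6]{Shi} and \cite[Table~3]{CN}). If $N$ is $p$ or $p^2$, then $\G_0(N)$ has genus zero exactly when $N\in\{5,7,13,25\}$. For these $N$ we have $J_N=t_N+d$, where $d=\frac{24}{N-1}$ and
\begin{gather}\label{eqn:tN}
t_N(\tau):=\frac{\eta(\tau)^d}{\eta(N\tau)^d}=q^{-1}-d+\frac{d(d-3)}2q+\OO(q^2).
\end{gather}

\subsection{Level lowering}

As usual, set $\left(\sum a_nq^n\right)|U_p:=\sum a_{pn}q^n$.

\begin{lem}\label{lem:tr}
If $f\in R_p$ then $f\equiv P(j)$ for some $P\in\FF_p[x]$.
\end{lem}
\begin{proof}
The identity and the matrices $\left(\begin{smallmatrix}0&-1\\1&b\end{smallmatrix}\right)$, for $0\leq b<p$, represent $\G_0(p)\backslash\SL_2(\ZZ)$. Hence the trace
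\begin{gather}\label{eqn:tr}
f(\tau)+\sum_{b=0}^{p-1}f\left(\frac{-1}{\tau+b}\right)
=f(\tau)+\sum_{b=0}^{p-1}f^*\left(\frac{\tau+b}{p}\right)
=\left(f+pf^*|U_p\right)(\tau)
\end{gather}
is $\SL_2(\ZZ)$-invariant. It is holomorphic and integral, so it lies in $\ZZ_{(p)}[j]$, and it is congruent to $f$.
\end{proof}

\begin{rmk}
The integrality of $J_{p+}$ is well known, and is presupposed by the statement of Theorem \ref{thm:main}. It can be seen at $p$ without any formula for $J_{p+}$, as follows. The function field of $\G_0(p)$ is $\CC(j,j^*)$, so automorphisms of $\CC$ act on it through $q$-expansions, commuting with the Fricke involution. They fix $J_{p+}$ by its uniqueness, so its coefficients are rational. They have bounded denominators, because $\Delta^{p+1}J_{p+}$ is a cusp form, and the cusp forms of a given weight for $\G_0(p)$ have a basis in $\ZZ[[q]]$ (see \cite[Thm.~3.52]{Shi}). In genus zero the trace $J_{p+}+pJ_{p+}|U_p=q^{-1}+\OO(q)$ must equal $J_1$, and this forces $\val_p(J_{p+})=\val_p(J_1)=0$.
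\end{rmk}

%------------------------------------------------------------------%
\section{Application of the Trace}\label{sec:app}
%------------------------------------------------------------------%

We now apply Lemma \ref{lem:tr} twice. The first application shows that vanishing at infinity forces divisibility by $p$.

\begin{pro}\label{pro:low}
If $h\in R_p$ and $h=\OO(q^n)$ for some $n\geq 1$, then $\val_p(h)>12n/p$.
\end{pro}
\begin{proof}
Put $k=\val_p(h)$ and suppose that $pk\leq 12n$. Consider
\begin{gather}
f=u^n\left(p^{-k}h\right)^p,\qquad f^*=p^{12n-pk}u^{-n}(h^*)^p.
\end{gather}
Both are integral, so $f$ is congruent to a polynomial in $j$ by Lemma \ref{lem:tr}. This polynomial is not zero, because $u$ and $p^{-k}h$ have non-zero reductions. But $f=\OO(q^{n(1-p)+np})=\OO(q^n)$ by (\ref{eqn:u}), and a non-zero polynomial in $j$ is not $\OO(q)$.
\end{proof}

The second application limits this divisibility.

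\begin{pro}\label{pro:upp}
If $h\in R_p$ and $h^*\equiv Q(j)$ for a non-zero $Q\in\FF_p[x]$ without repeated roots, then $\val_p(h)\leq e_p$.
\end{pro}
\begin{proof}
Suppose that $\val_p(h)\geq e_p+1$, and put $r=12/(e_p+1)$, which is an integer by (\ref{eqn:ep}). Consider
\begin{gather}
f=u^{-1}(h^*)^r,\qquad f^*=p^{-12}uh^r.
\end{gather}
Both are integral, so $f\equiv P(j)$ for some $P\in\FF_p[x]$ by Lemma \ref{lem:tr}. Then $Q^r=GP$, for $G$ as in Lemma \ref{lem:u}. But every root of $Q^r$ has multiplicity $r$, while $G$ has a root of multiplicity at least $12/e_p>r$.
\end{proof}

\begin{rmk}
Although we do not need it, these bounds give $\val_p(pJ_1|U_p)=e_p$ for every $p>3$. Indeed, (\ref{eqn:tr}) for $f=J_1^*$ shows that $h:=pJ_1|U_p$ equals $\Phi(j)-j^*$ for some $\Phi\in\ZZ_{(p)}[x]$, and $\Phi$ reduces to $x^p$ because $j^*\equiv j^p$. So $h\in R_p$, with $h=\OO(q)$ and $h^*=\Phi(j^*)-j\equiv j^{p^2}-j$, and both propositions apply. This recovers the valuations that are deduced from Deligne's theorem in \cite[Props.~3.2,~3.3]{DS}. The lower bounds for $p\leq 11$ go back to Lehner \cite{Leh}, and the fact that $J_1|U_p\not\equiv 0$ for $p\geq 13$ to Serre \cite{Ser76}.
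\end{rmk}

%------------------------------------------------------------------%
\section{Proofs of Theorems \ref{thm:main} and \ref{thm:ss}}\label{sec:proof}
%------------------------------------------------------------------%

We evaluate the three summands of (\ref{eqn:main}) in turn.

\begin{pro}\label{pro:Jp+}
If $\G_0(p)^+$ has genus zero then $\val_p(J_1-J_{p+})=e_p$.
\end{pro}
\begin{proof}
The function $h=J_1-J_{p+}$ lies in $R_p$ and is $\OO(q)$, so $\val_p(h)\geq e_p$ by Proposition \ref{pro:low}. In particular $J_{p+}\equiv J_1$, whence
\begin{gather}
h^*=J_1^*-J_{p+}\equiv j^*-j\equiv j^p-j.
\end{gather}
As $x^p-x$ has no repeated roots, Proposition \ref{pro:upp} gives $\val_p(h)\leq e_p$.
\end{proof}

For $N\in\{5,7,13,25\}$ let $c_N$ be the coefficient of $q$ in $J_1-J_N$. From (\ref{eqn:J1}) and (\ref{eqn:tN}) we read off
\begin{gather}\label{eqn:fac}
c_5=196875=5^5\cdot 63,\quad c_7=196882=7^4\cdot 82,\quad c_{13}=c_{25}=196885=5\cdot 13^2\cdot 233.
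\end{gather}

\begin{pro}\label{pro:Jp}
For $p\in\{5,7,13\}$ we have $\val_p(J_1-J_p)=\lceil 24/p\rceil$.
\end{pro}
\begin{proof}
By (\ref{eqn:fac}) we have $\val_p(c_p)=\lceil 24/p\rceil\geq\frac{12}{p-1}$. The identity $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ gives $t_p^*=p^{12/(p-1)}t_p^{-1}$, so $t_p$ and $c_pt_p^{-1}$ both lie in $R_p$. Hence so does
\begin{gather}
h=J_1-J_p-c_pt_p^{-1}=\OO(q^2),
\end{gather}
and Proposition \ref{pro:low} gives $\val_p(h)\geq\lceil 24/p\rceil$. Therefore $J_1-J_p=h+c_pt_p^{-1}$ has valuation at least $\lceil 24/p\rceil$, and its coefficient $c_p$ attains this bound.
\end{proof}

\begin{pro}\label{pro:J25}
We have $\val_5(J_1-J_{25})=1$.
\end{pro}
\begin{proof}
Modulo $5$ we have $1-q^{25n}\equiv(1-q^n)^{25}$ and $E_4\equiv 1$, so $t_{25}\equiv\Delta^{-1}\equiv j$. Dropping constant terms gives $J_{25}\equiv J_1$. On the other hand $\val_5(c_{25})=1$ by (\ref{eqn:fac}).
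\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A group of positive genus contributes $\val_p(J_1)=0$ to the right-hand side of (\ref{eqn:main}), and by Ogg's theorem $\G_0(p)^+$ has genus zero exactly when $p$ divides $\#\MM$. By Propositions \ref{pro:Jp+}--\ref{pro:J25} the right-hand side is therefore
\begin{gather}
3+5+1=9,\qquad 2+4+0=6,\qquad 2+0+0=2,\qquad 1+2+0=3
\end{gather}
for $p=5,7,11,13$, respectively. For $p>13$ it is $1$ if $p$ divides $\#\MM$, and $0$ if not. These are the exponents in (\ref{eqn:ord}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
By Ogg's theorem $\gt{S}_p^2$ is empty exactly when $p$ divides $\#\MM$, so we may assume that both conditions hold. We use the classical count of supersingular invariants (see \cite[\S~V.4]{Sil}). In the notation of (\ref{eqn:dec}) it says that $0$ is supersingular if and only if $\delta=1$, that $1728$ is supersingular if and only if $\epsilon=1$, and that there are exactly $\ell$ other supersingular invariants. The corresponding automorphism groups have orders $6$, $4$ and $2$ (see \cite[Thm.~III.10.1]{Sil}).

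It follows that $m_p=2e_p$, and that $\#\gt{S}_p^1=\ell+\delta+\epsilon$ equals $1$ just for $p\in\{5,7,13\}$. For these three primes the right-hand side of (\ref{eqn:ss}) is $3e_p$, which is $9$, $6$ and $3$, respectively. For the remaining primes it is $e_p$, which is $2$ for $p=11$ and $1$ for $p>13$. This again agrees with (\ref{eqn:ord}).
\end{proof}

\end{document}
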